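\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\al}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CBr}{CBr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Bridge polytopes for all positroid cells and all admissible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

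\begin{abstract}
Shortest paths on the permutohedron record reduced words. Williams found a
counterpart of this fact for the positive Grassmannian: each totally positive
Schubert cell has a \emph{bridge polytope}, whose shortest paths record the
BCFW bridge decompositions of that cell. Her construction cuts the boundary
circle between $n$ and $1$, and no bridge may cross the cut.

We construct a single, cyclically symmetric $n$-dimensional polytope whose
vertices are all the positroid cells of $(Gr_{k,n})_{\geq 0}$ and one more
point $\infty$. For every cell, the shortest paths to $\infty$ are its BCFW
bridge decompositions, with bridges allowed anywhere on the circle. The
polytopes of Williams and all their rotations appear as faces. We then extend
the theorem to the admissible set of any coweight of any irreducible root
system, and prove that the graph of the polytope is always the Hasse diagram
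of a lattice. Finally, we show that no polytope encodes bridges of both colors
by its ascending edges when $2\leq k\leq n-2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Postnikov \cite{Pos} decomposed the totally nonnegative Grassmannian
$(Gr_{k,n})_{\geq 0}$ into positroid cells, and parameterized each cell by
reduced plabic graphs. The \emph{BCFW bridge construction} of \cite{Scatt}
produces such graphs one edge at a time, much as a reduced word produces a
permutation. Karpman \cite{Kar} matched the resulting parameterizations with
those of Deodhar.

Williams \cite{Wil} made the comparison with reduced words polyhedral. She
attached a polytope $\Br_J$ to each Schubert cell, and proved that the
shortest paths between two of its vertices are the bridge decompositions of
the largest positroid cell in that Schubert cell. These polytopes are Bruhat
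interval polytopes, whose faces were studied in \cite{TW}. Gaetz \cite{Gae}
proved that their graphs are Hasse diagrams of lattices, and Gaetz and Hersh
\cite{GH} studied the topology of these lattices and the moves between their
chains. These results concern one Schubert cell at a time, and they exclude
the bridges which pass between the boundary vertices $n$ and $1$. Allowing all
bridges gives Fraser's \emph{bridge order} on the set of all cells
\cite[Section 3]{Fra}. This order has the cyclic symmetry of the Grassmannian,
but it has $\binom nk$ maximal elements, and to our knowledge no polytope has
been associated with it.

The purpose of this paper is to supply that polytope, and to show that its
existence is not special to type $A$. Theorem \ref{thm:main} says that the
bridge order, with one element added, is the oriented graph of a polytope
inscribed in a sphere. Restricting to a face gives back the main theorem of
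\cite{Wil}. Theorem \ref{thm:adm} does the same for every admissible set in the
sense of Kottwitz and Rapoport, a family which includes the posets of cells of
all cominuscule Grassmannians. Theorem \ref{thm:lattice} says that each of the
resulting orders is a lattice, like the weak order. Outside type $A$ these are
statements about affine Weyl groups; we do not construct parameterizations of
cells there. In the last section we describe the two-dimensional faces, and
show that the restriction to bridges of one color cannot be dropped.

\section{Background}

\subsection{Positroid cells and bounded affine permutations}

Fix $0<k<n$. An \emph{affine permutation of type $(k,n)$} is a bijection
$f:\Z\to\Z$ with $f(i+n)=f(i)+n$ and $\sum_{i=1}^n(f(i)-i)=kn$. Its
\emph{length} $\ell(f)$ counts the pairs $i<j$ with $i\in[n]$ and $f(i)>f(j)$.
It is \emph{bounded} if $i\leq f(i)\leq i+n$ for all $i$. The set $\B(k,n)$ of
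bounded affine permutations is a lower ideal in the affine Bruhat order. It
indexes the cells of $(Gr_{k,n})_{\geq 0}$, with length equal to codimension
\cite{Pos,KLS}.

The top cell is $i\mapsto i+k$. The zero-dimensional cells are the elements
$t_J$, for $J\in\binom{[n]}k$, where $t_J(i)=i+n$ for $i\in J$ and $t_J(i)=i$
for $i\in[n]\setminus J$. They all have length $k(n-k)$. The \emph{rotation}
of $f$ is $i\mapsto f(i-1)+1$. For $i\not\equiv j\pmod n$, we write $(i\,j)$
for the permutation exchanging $i+rn$ and $j+rn$ for every $r\in\Z$.

\subsection{BCFW bridge decompositions}\label{sec:bcfw}

Let $f\in\B(k,n)$. Call $i$ \emph{frozen} if $f(i)\in\{i,i+n\}$. Note that $f$
permutes the frozen integers, and hence also the unfrozen ones.

\begin{definition}\label{def:bridge}
A \emph{bridge} of $f$ is a pair $i<j$ of unfrozen integers such that
$f(i)<f(j)$ and every integer strictly between $i$ and $j$ is frozen. We
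identify $(i,j)$ with $(i+n,j+n)$. \emph{Removing} the bridge replaces $f$ by
$f\cdot(i\,j)$. A \emph{BCFW bridge decomposition} of $f$ is a sequence of
removals leading from $f$ to some $t_J$. It is \emph{linear} if all its
bridges can be written with $1\leq i<j\leq n$.
\end{definition}

For a bridge $(i,j)$ the values $f(i)$ and $f(j)$ are unfrozen, so
$j\leq f(i)<f(j)\leq i+n$. Thus $f\cdot(i\,j)$ is bounded. No position between
$i$ and $j$ carries a value between $f(i)$ and $f(j)$, so removing the bridge
raises the length by exactly one. Every $f$ other than the $t_J$ has a bridge,
since $f(i)<f(i+n)$. Read backwards, a decomposition builds a reduced plabic
graph for $f$; see \cite[Section 3.2]{Scatt} and \cite[Section 2]{Kar}, rotating
the boundary labels when necessary.

The decompositions in \cite{Wil} are the linear ones. For $J\in\binom{[n]}k$,
let $S_J$ be the set of $\pi\in S_n$ with $\pi(v)\geq v$ for $v\in J$ and
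$\pi(v)\leq v$ for $v\notin J$. The \emph{bridge polytope} is
$\Br_J=\conv\{(\pi(1),\dots,\pi(n)):\pi\in S_J\}$. The main theorem of
\cite{Wil} says that two vertices are adjacent exactly when they differ by
exchanging two values $i<j$ such that $i+1,\dots,j-1$ are fixed points. We will
not assume this theorem.

\subsection{Admissible sets}

Let $\Phi$ be an irreducible, reduced, crystallographic root system spanning a
Euclidean space $V$, with Weyl group $W_0$. An \emph{affine root} is a function
$\beta(y)=\ip{\bar\beta}{y}+j$ with $\bar\beta\in\Phi$ and $j\in\Z$. It
vanishes on a hyperplane $H_\beta$, and the reflection in $H_\beta$ is
$r_\beta(y)=y-\beta(y)\bar\beta^\vee$. These reflections generate the affine
Weyl group $W$. Fix an open alcove $\al$, and let $S$ be the set of reflections
in its walls. An affine root is \emph{positive} if it is positive on $\al$. We
write $\bar g$ for the linear part of an affine map $g$.

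Fix a nonzero coweight $\mu$, and put $Q=\conv(W_0\mu)$. Let $t_\lambda$ denote
translation by $\lambda$, and let $X=Wt_\mu=t_\mu W$. The map $x\mapsto x\al$ is
a bijection from $X$ to the set of alcoves. If $\tau\in X$ is the element
preserving $\al$, then $u\mapsto u\tau$ carries the length $\ell$ and the Bruhat
order $\preceq$ from $W$ to $X$. Thus $\ell(x)$ counts the hyperplanes
separating $x\al$ from $\al$, and for a positive root $\beta$ we have
$x\prec r_\beta x$ exactly when $\beta>0$ on $x\al$. We use standard facts on
Coxeter groups, in particular the lifting property, as in \cite{BB}.

The elements $t_\lambda$ with $\lambda\in W_0\mu$ lie in $X$ and all have the
same length. The \emph{admissible set} is
\[
A=\Adm(\mu)=\{w\in X: w\preceq t_\lambda\text{ for some }\lambda\in W_0\mu\}.
\]
We need two results about it.

\begin{theorem}[Kottwitz--Rapoport {\cite[Section 11]{KR}}]\label{thm:KR}
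If $w\in A$ and $z$ lies in the closure of $\al$, then $wz-z\in Q$.
\end{theorem}

\begin{theorem}[He--Yu {\cite[Proposition 2.2]{HY}}]\label{thm:HY}
If $w\in A$ and $D$ is a finite subgroup of $W$ generated by a subset of $S$,
then $wD\cap A$ has a unique maximal element.
\end{theorem}

When $\mu$ is minuscule, $\Adm(\mu)$ is dual to the poset of cells in the
totally nonnegative part of the corresponding cominuscule Grassmannian
\cite{HL,Rie}.

\subsection{Delaunay subdivisions}

Let $Y$ be a finite set which affinely spans a Euclidean space $V$. The
\emph{Voronoi region} of $y\in Y$ consists of the points for which $y$ is a
nearest point of $Y$. A \emph{Delaunay cell} is the convex hull of all the
points of $Y$ nearest to some $q\in V$. These cells subdivide $\conv(Y)$, and
two points of $Y$ span an edge exactly when their Voronoi regions share a
facet. Define
\[
\sigma(y)=\frac{(y,|y|^2)}{1+|y|^2}\in V\times\R,\qquad \infty=(0,1),\qquad
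P(Y)=\conv\big(\sigma(Y)\cup\{\infty\}\big).
\]
We call the last coordinate the \emph{height}. The height of $\sigma(y)$
increases with $|y|$, and $\infty$ is the highest point.

\begin{lemma}\label{lem:lift}
The polytope $P(Y)$ is inscribed in a sphere, has dimension $\dim V+1$, and has
vertex set $\sigma(Y)\cup\{\infty\}$. Its faces avoiding $\infty$ are projective
images of the Delaunay cells. Its faces properly containing $\infty$ are the
sets $\conv(\sigma(Y\cap G)\cup\{\infty\})$, for $G$ a nonempty face of
$\conv(Y)$. In particular, the neighbors of $\infty$ correspond to the vertices
of $\conv(Y)$.
\end{lemma}

\begin{proof}
All the points lie on the sphere $|y|^2+z^2=z$. The projective map
$(y,z)\mapsto(y,z)/(1+z)$ takes the polyhedron
$\conv\{(y,|y|^2):y\in Y\}+\R_{\geq0}(0,1)$ onto $P(Y)\setminus\{\infty\}$. The
bounded faces of this polyhedron are the usual lifts of the Delaunay cells, and
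its unbounded faces are its parts lying over the faces of $\conv(Y)$.
\end{proof}

\section{Cyclic bridge polytopes and their one-skeleta}

We begin with an example. Figure \ref{fig:ex} places the seven cells of
$(Gr_{1,3})_{\geq0}$ in a triangle, with an arrow for each removal of a bridge.
The three trapezoids are the three rotations of $\Br_{\{1\}}$. Joining a new
vertex $\infty$ to the corners produces the graph of a cube. The six shortest
paths from the center to $\infty$ are the six bridge decompositions of the top
cell, of which only two are linear.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth,every node/.style={font=\small}]
\node (t1) at (0,0) {$423$};
\node (t2) at (6,0) {$153$};
\node (t3) at (3,5.196) {$126$};
\node (a) at (2,0) {$243$};
\node (b) at (5,1.732) {$135$};
\node (c) at (2,3.464) {$324$};
\node (e) at (3,1.732) {$234$};
\foreach \u/\v in {e/a,e/b,e/c,a/t1,a/t2,b/t2,b/t3,c/t3,c/t1}
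  \draw[->] (\u)--(\v);
\end{tikzpicture}
\caption{The set $\B(1,3)$, with $f$ written as $f(1)f(2)f(3)$.}
\label{fig:ex}
\end{figure}

\begin{definition}
For $f\in\B(k,n)$, let $y(f)=(f^{-1}(v)-v+k)_{v\in[n]}$, a vector in $\R^n$ with
coordinate sum zero. The \emph{cyclic bridge polytope} is
\[
\CBr_{k,n}=P\big(\{y(f):f\in\B(k,n)\}\big).
\]
We label the vertex $\sigma(y(f))$ by $f$.
\end{definition}

Rotating $f$ permutes the coordinates of $y(f)$ cyclically, so rotation is a
symmetry of $\CBr_{k,n}$. Here is our main result for the Grassmannian.

\begin{theorem}\label{thm:main}
The polytope $\CBr_{k,n}$ has dimension $n$ and vertex set
$\B(k,n)\cup\{\infty\}$.
\begin{enumerate}
\item Its edges are the pairs $\{f,f\cdot(i\,j)\}$ with $(i,j)$ a bridge of
$f$, and the pairs $\{t_J,\infty\}$.
\item For every $f\in\B(k,n)$, the shortest paths from $f$ to $\infty$ are in
bijection with the BCFW bridge decompositions of $f$. They are exactly the
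paths from $f$ to $\infty$ along which the height increases.
\item For each $J$, the elements $f$ with $f([n])=t_J([n])$ are the vertices of
a face projectively equivalent to $\Br_J$. Every $f$ lies on exactly one of
these faces, and the shortest paths from $f$ to $t_J$ in that face are its
linear decompositions. Every face avoiding $\infty$ is contained in a rotation
of one of these faces.
\end{enumerate}
\end{theorem}

The main theorem of \cite{Wil} is the restriction of Theorem \ref{thm:main} to
one of the faces in (3). The proof will also give the following.

\begin{corollary}\label{cor:tiling}
Up to an isometry, the $n$th dilate of the hypersimplex
$\{z\in[0,1]^n:\sum z_v=k\}$ is subdivided into $n\binom{n-2}{k-1}$ bridge
polytopes, namely $n$ copies of each $\Br_J$ with $1\in J$ and $n\notin J$. For
$2\leq k\leq n-2$, the polytope $\CBr_{k,n}$ has $n\binom{n-2}{k-1}+2n$ facets.
\end{corollary}

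We next consider an arbitrary admissible set $A$. Frozen positions no longer
make sense, but the rule of skipping them has a replacement. Starting at
$w\al$, walk away from $\al$, pass through each wall whose reflection would take
$w$ out of $A$, and reflect $w$ in the first wall whose reflection does not.

\begin{definition}\label{def:move}
Let $w\in A$. For a word $s_1\cdots s_r$ in $S$, put
$u_j=s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$. The word is \emph{ascending from
$w$} if $\ell(ws_1\cdots s_r)=\ell(w)+r$. It is \emph{idle for $w$} if in
addition $wu_j\notin A$ for all $j\leq r$. The empty word is idle.

Suppose that $s_1\cdots s_r$ is ascending, $s_1\cdots s_{r-1}$ is idle, and
$wu_r\in A$. Then we call $w\to wu_r$ a \emph{bridge move}. Its \emph{label} is
the positive root $\beta$ with $wu_r=r_\beta w$; thus $H_\beta$ is the last wall
crossed. A \emph{bridge decomposition} of $w$ is a sequence of elements
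$w\to\cdots\to t_\lambda$ related by bridge moves, with $\lambda\in W_0\mu$.
\end{definition}

Fix any $p\in\al$, and set $\CBr(\mu)=P(\{wp-p:w\in A\})$.

\begin{theorem}\label{thm:adm}
For every irreducible root system and every nonzero coweight $\mu$, the
polytope $\CBr(\mu)$ has dimension $\dim V+1$ and vertex set
$\Adm(\mu)\cup\{\infty\}$. Its edges are the bridge moves and the pairs
$\{t_\lambda,\infty\}$ with $\lambda\in W_0\mu$. Each bridge move raises the
height, and raises the length by one. For every $w\in\Adm(\mu)$, the shortest
paths from $w$ to $\infty$ are in bijection with the bridge decompositions of
$w$.
\end{theorem}

\begin{theorem}\label{thm:lattice}
The graph of $\CBr(\mu)$, oriented by height, is the Hasse diagram of a graded
lattice.
\end{theorem}

\begin{remark}\label{rem:same}
Let affine permutations act by $(fx)_v=x_{f^{-1}(v)}$ on real sequences with
$x_{v+n}=x_v+n$, taken modulo constant sequences. Then the $t_J$ act as one
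Weyl group orbit of translations, and they are the maximal elements of the
Bruhat ideal $\B(k,n)$. So $\B(k,n)$ is an admissible set of type $A_{n-1}$, and
the choice $p=(v)_{v\in\Z}$ gives the polytope $\CBr_{k,n}$. Comparing Theorems
\ref{thm:main} and \ref{thm:adm} shows that bridge moves are then exactly the
removals of Definition \ref{def:bridge}. The lattice question for bridge orders
in type $A$ was raised by Fraser \cite[Section 3]{Fra}, and the case of the
faces $\Br_J$ is due to Gaetz \cite{Gae}.
\end{remark}

The three theorems are proved in Sections \ref{sec:tiling}, \ref{sec:voronoi}
and \ref{sec:lattice}.

\section{The permutohedral tiling and the proof of Theorem \ref{thm:main}}
\label{sec:tiling}

Let $E$ be the space of real sequences $x=(x_v)_{v\in\Z}$ with $x_{v+n}=x_v+n$
and $\sum_{v=1}^n(v-x_v)=kn$, regarded as a hyperplane in $\R^n$. Each affine
permutation $f$ of type $(k,n)$, bounded or not, gives a point
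$x(f)=(f^{-1}(v))_v$ of $E$. It differs from $y(f)$ by a fixed translation. The
points $x(f)$ form one orbit of the group generated by the reflections in the
hyperplanes $x_u=x_v$, for $u\not\equiv v\pmod n$. Their Voronoi regions are
therefore the closed alcoves $\cdots\leq x_{f(0)}\leq x_{f(1)}\leq\cdots$.

The Delaunay cells of this infinite set form the classical tiling of $E$ by
permutohedra \cite[Chapter 21]{CS}. Its faces are
\[
F(f,\I)=\{x\in E:(x_v)_{v\in f(I)}\in\Perm(I)\text{ for all }I\in\I\}.
\]
Here $\I$ is a partition of $\Z$ into intervals of size at most $n$ which is
invariant under adding $n$, and $\Perm(I)$ is the convex hull of the orderings
of $I$. The vertices of $F(f,\I)$ are the $x(g)$ with $g(I)=f(I)$ for all
$I\in\I$.

Now $f$ is bounded if and only if $x(f)$ lies in
\[
\Delta=\{x\in E: v-n\leq x_v\leq v\text{ for all }v\}.
\]
In the coordinates $v-x_v$ this is the $n$th dilate of the hypersimplex, and
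its vertices are the $x(t_J)$. The nonempty sets $F\cap G$, with $F$ a face of
the tiling and $G$ a face of $\Delta$, are the cells of a subdivision $\Sigma$
of $\Delta$. The main point is that cutting the tiling by $\Delta$ creates no
new vertices.

\begin{proposition}\label{prop:cut}
The vertices of $\Sigma$ are the points $x(f)$ with $f\in\B(k,n)$. Its edges
are the segments from $x(f)$ to $x(f\cdot(i\,j))$ with $(i,j)$ a bridge of $f$.
\end{proposition}

\begin{proof}
Take a point $x$ in the relative interior of a cell. Let $F=F(f,\I)$ and $G$ be
the faces of the tiling and of $\Delta$ which contain $x$ in their relative
interiors. Then the cell is $F\cap G$, and its affine span is the intersection
of the spans of $F$ and $G$. Call $v$ \emph{tight} if $x_v\in\{v,v-n\}$, and let
$a_I$ count the elements of $f(I)$ which are not tight. The span of $G$ is
obtained by fixing the tight coordinates, and the span of $F$ by fixing the sum
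of the coordinates in each $f(I)$. Hence
\[
\dim(F\cap G)=\sum_{I\in\I\bmod n}\max(a_I-1,0).
\]

We claim that $a_I\leq1$ forces $|I|=1$. The tight coordinates $x_v$ with
$v\in f(I)$ are integers in $I$. They are distinct, because
$x_v\equiv v\pmod n$ and the elements of $f(I)$ are distinct modulo $n$. If at
most one coordinate is not tight, then the prescribed sum makes it equal to the
remaining element of $I$. So $(x_v)_{v\in f(I)}$ is a vertex of $\Perm(I)$. It
also lies in the relative interior of $\Perm(I)$, which proves the claim.

If the cell is a vertex, all blocks are therefore singletons, and $x=x(f)$.
Conversely, each $x(f)$ lying in $\Delta$ is clearly a vertex of $\Sigma$.

If the cell is an edge, then modulo $n$ there is one block $I=[i,j]$ with
$a_I=2$, and the other blocks are singletons. The endpoints are vertices $x(g)$
and $x(g')$ of $F$, with $g$ and $g'$ bounded, and they agree in the tight
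coordinates. Thus $g'=g\cdot(a\,b)$, where $a<b$ are the positions in $I$ of the
two values which are not tight. If $a\neq i$, then $x_{g(i)}=i$ along the whole
edge, which puts $x$ on the boundary of $F$. So $a=i$, and likewise $b=j$. The
positions between $i$ and $j$ carry tight values, and so are frozen. We may
assume $g(i)<g(j)$. Boundedness of $g'$ gives $j\leq g(i)<g(j)\leq i+n$, so $i$
and $j$ are unfrozen in $g$. Hence $(i,j)$ is a bridge of $g$.

Conversely, let $(i,j)$ be a bridge of $f$. Let $\I$ consist of the translates
of $[i,j]$ by multiples of $n$, together with singletons. Let $G$ be the face of
$\Delta$ on which $x_{f(a)}=a$ for $i<a<j$. The cell $F(f,\I)\cap G$ lies in a
line and contains the vertices $x(f)$ and $x(f\cdot(i\,j))$, so it is the edge
between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be a tile which meets $\Delta$. By Proposition \ref{prop:cut},
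$F\cap\Delta$ is the convex hull of the vertices of $F$ lying in $\Delta$. Among
the $x(f)$ with $f$ bounded, these are the points nearest to the center of $F$.
Hence $\Sigma$ is the Delaunay subdivision of $\{x(f):f\in\B(k,n)\}$. Lemma
\ref{lem:lift} now gives the dimension, the vertices, and (1).

Removing a bridge $(i,j)$ raises $|y(f)|^2$ by $2(j-i)(f(j)-f(i))>0$. Set
$\ell(\infty)=k(n-k)+1$. Then every edge, traversed in the direction of
increasing height, raises $\ell$ by one. There is an ascending path from each
vertex to $\infty$, so the shortest paths to $\infty$ are the ascending ones.
Deleting the last edge of such a path leaves a bridge decomposition. This
proves (2).

If $f$ is bounded, then $f([n])$ contains exactly one of $v$ and $v+n$ for each
$v\in[n]$. So $f([n])=t_J([n])$ for a unique $J$. Let $F_J$ be the tile whose
vertices are all the $x(f)$ with $f([n])=t_J([n])$. Adding $n$ to the
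coordinates in $J$ takes $F_J$ to $\Perm([n])$, and takes its vertices in
$\Delta$ to $S_J$. So the cell $F_J\cap\Delta$ is a translate of $\Br_J$.
Removing a bridge preserves $f([n])$ exactly when the bridge can be written
with $1\leq i<j\leq n$. The vertex $t_J$ has no higher neighbor in the
corresponding face, so it is the highest vertex of that face, and the argument
for (2) applies there. Finally, every tile meeting $\Delta$ contains a bounded
$x(f)$, so it is a rotation of some $F_J$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tiling}]
If $1\notin J$ or $n\in J$, then all elements of $S_J$ fix $1$ or all fix $n$,
so $\dim\Br_J<n-1$. Otherwise, consider the permutation which maps
$[n]\setminus J$ increasingly onto $[n-k]$ and $J$ increasingly onto the rest.
It lies in $S_J$ and has no fixed point. So $F_J$ meets the interior of
$\Delta$, and $\dim\Br_J=n-1$. The $n$ rotations of $F_J$ have different
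partitions $\I$, and hence are distinct. For $2\leq k\leq n-2$ the hypersimplex
has $2n$ facets, and Lemma \ref{lem:lift} completes the count.
\end{proof}

\section{Voronoi regions and the proof of Theorem \ref{thm:adm}}
\label{sec:voronoi}

For a general admissible set we work on the dual side, and show that each
Voronoi region of $\{wp:w\in A\}$ is a union of alcoves. The map $\rho$
constructed below plays the role of the retraction onto a Bruhat interval in
\cite{LM,Gae}. Write $A_{\succeq w}=\{h\in A:h\succeq w\}$. The conjugation
argument in the first lemma goes back to Haines \cite{Hai}.

\begin{lemma}\label{lem:conj}
Let $w\in A$ and $s\in S$, with $ws\notin A$. Then $hs\notin A$ for every
$h\in A_{\succeq w}$. Moreover $sws\in A$, and $h\mapsto shs$ is a
length-preserving poset isomorphism $A_{\succeq w}\to A_{\succeq sws}$.
\end{lemma}

\begin{proof}
Let $h\in A_{\succeq w}$. By the lifting property $ws\preceq\max(h,hs)$, so
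$hs\notin A$ and $hs\succ h$. Choose $\lambda\in W_0\mu$ with
$h\preceq t_\lambda$. The same reasoning gives $t_\lambda s\succ t_\lambda$, so
$hs\preceq t_\lambda s$. The element $st_\lambda s=t_{\bar s\lambda}$ is shorter
than $t_\lambda s$, so lifting on the left gives
$\min(hs,shs)\preceq t_{\bar s\lambda}$. Since $hs\notin A$, we conclude that
$shs\in A$ and $shs\prec hs$. Thus $\ell(shs)=\ell(h)$.

If $h\preceq h'$ in $A_{\succeq w}$, then $hs\preceq h's$. Both have $s$ as a
left descent, so $shs\preceq sh's$. Finally $s\cdot(sws)\notin A$, so the same
argument with left and right exchanged supplies the inverse map.
\end{proof}

We use the same symbol for a word and for its product in $W$.

\begin{lemma}\label{lem:idle}
Let $g=s_1\cdots s_r$ be idle for $w$, and put $w'=g^{-1}wg$.
\begin{enumerate}
\item We have $w'\in A$, and $h\mapsto g^{-1}hg$ is a length-preserving poset
isomorphism $A_{\succeq w}\to A_{\succeq w'}$.
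\item If $gs$ is ascending from $w$, then $w's\succ w'$. In this case
$wgsg^{-1}\in A$ if and only if $w's\in A$.
\item If $g$ is ascending from $h\in A_{\succeq w}$, then $g$ is idle for $h$.
\end{enumerate}
In particular, a bridge move raises the length by exactly one.
\end{lemma}

\begin{proof}
We first deduce (2) from (1). Since $wgs=gw's$ has length $\ell(w')+r+1$, we get
$w's\succ w'$. Also $wgsg^{-1}\succ w$, since it is the reflection of $w$ in a
wall crossed by an ascending gallery from $w\al$. These two elements are
conjugate by $g$, so by (1) one lies in $A$ if and only if the other does.

Now (1) follows by induction on $r$: if $gs$ is idle, then $w's\notin A$ by (2),
and Lemma \ref{lem:conj} applies to $w'$ and $s$.

For (3), suppose inductively that $g_0=s_1\cdots s_{j-1}$ is idle for $h$. By
(2) for $w$, we have $g_0^{-1}wg_0s_j\notin A$. By (1) and Lemma
\ref{lem:conj}, also $g_0^{-1}hg_0s_j\notin A$. So $g_0s_j$ is idle for $h$, by
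(2) for $h$. The last assertion follows from (1) and (2).
\end{proof}

Say that $w\in A$ \emph{owns} $x\in X$ if $x=wg$ for some word $g$ which is idle
for $w$.

\begin{proposition}\label{prop:owner}
Every $x\in X$ has a unique owner $\rho(x)$. Suppose $xs\succ x$, and let
$\beta$ be the positive root of the wall between $x\al$ and $xs\al$. If
$r_\beta\rho(x)\notin A$, then $\rho(xs)=\rho(x)$. Otherwise
$\rho(x)\to\rho(xs)$ is a bridge move with label $\beta$. Every bridge move
arises in this way.
\end{proposition}

\begin{proof}
Let $w$ own $x=wg$, and let $s$ and $\beta$ be as in the statement. If
$r_\beta w\notin A$, then $gs$ is idle, so $w$ owns $xs$. Otherwise
$w\to r_\beta w$ is a bridge move and $xs=(r_\beta w)g$. Comparing lengths shows
that $g$ is ascending from $r_\beta w$, so $r_\beta w$ owns $xs$ by Lemma
\ref{lem:idle}(3). We refer to this passage from an owner of $x$ to an owner of
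$xs$ as \emph{the rule}. Since $\tau$ owns itself, every element has an owner.
All the assertions now follow once we prove uniqueness.

Let $x$ be a shortest element with two owners $w_1\neq w_2$. If the idle word of
one of them, say $w_1$, is nonempty with first letter $s_0$, then
$x\succeq w_1s_0\notin A$. So $x\notin A$, and both idle words are nonempty. Let
$s$ and $s'$ be their last letters. Then $w_1$ owns $xs$ and $w_2$ owns $xs'$,
so $s\neq s'$ by minimality. As both are descents of $x$, the dihedral group
$D=\langle s,s'\rangle$ is finite, and $x$ is the longest element of $xD$.

Let $y$ be the shortest element of $xD$. Write $y=zg$ with $g$ idle for
$z\in A$, and put $z'=g^{-1}zg$. By Lemma \ref{lem:idle}(2), $z'$ is the
shortest element of $z'D$. By Theorem \ref{thm:HY}, the set
$L=\{d\in D:z'd\in A\}$ is a Bruhat interval $[e,c]$ of $D$.

Walk from $y$ to $x$ along each of the two reduced words of the longest element
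of $D$, applying the rule at every step. By minimality of $x$, one walk ends
with $w_1$ and the other with $w_2$. The reflections in the walls crossed by a
walk are the $yuy^{-1}$, where $u$ runs once through the reflections of $D$.
Since $y=gz'$, we have
\[
yuy^{-1}\cdot gz'dg^{-1}=gz'(ud)g^{-1}.
\]
So by Lemma \ref{lem:idle}(1), the owners along a walk are elements
$gz'dg^{-1}$ with $d\in L$, starting at $d=e$. The rule replaces $d$ by $ud$
whenever $ud\in L$, and each replacement raises the length of $d$ by one.

If $c$ is a prefix of the word being followed, the walk reaches $d=c$ and stays
there. If not, the first $\ell(c)-1$ steps lead to the prefix $d$ of that
length, and the only longer element of $L$ is $c$. The element $cd^{-1}$ has odd
length, so it is a reflection of $D$. It has not yet occurred, because the
reflections which have occurred shorten $d$. Hence it occurs later, and the walk
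again ends at $c$. Thus $w_1=gz'cg^{-1}=w_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Let $q\in x\al$, and let $wp$ be a point of $\{hp:h\in A\}$ nearest to $q$. If
$H_\beta$ separates $w\al$ from $x\al$, then $r_\beta wp$ is nearer to $q$ than
$wp$ is. So $r_\beta w\notin A$, and in particular $r_\beta w\succ w$. A minimal
gallery from $w\al$ to $x\al$ is therefore idle for $w$, and $w=\rho(x)$. Thus
the Voronoi region $R_w$ of $wp$ is the closure of the union of the alcoves
$x\al$ with $\rho(x)=w$.

Two such regions share a facet exactly when they contain adjacent alcoves. By
Proposition \ref{prop:owner}, this happens exactly when their owners differ by a
bridge move. By Theorem \ref{thm:KR}, the convex hull of the points $wp-p$ is
$Q$, with vertices $\lambda=t_\lambda p-p$. Lemma \ref{lem:lift} now gives the
dimension, the vertices and the edges.

For a bridge move $w\to r_\beta w$, the points $p$ and $wp$ lie on the same side
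of $H_\beta$. So $|r_\beta wp-p|>|wp-p|$, and the height increases. The length
increases by one by Lemma \ref{lem:idle}. If we set
$\ell(\infty)=\ell(t_\mu)+1$, the assertion on shortest paths follows as in
Theorem \ref{thm:main}.
\end{proof}

\section{Inversion sets and the proof of Theorem \ref{thm:lattice}}
\label{sec:lattice}

Write $w\leq h$ if a sequence of bridge moves leads from $w$ to $h$. Gaetz
\cite{Gae} proves the lattice property for lower Bruhat interval polytopes by
passing to the highest Weyl chamber in each normal cone. We adapt this idea.
Our regions $R_w$ can be unbounded, and then have no highest alcove, so we work
with the sets
\[
N(w)=\{\text{positive affine roots which take a negative value on }R_w\}.
\]
The label of a move $w\to h$ lies in $N(h)$ but not in $N(w)$. Note also that
$r_\beta w\in A$ whenever $H_\beta$ supports a facet of $R_w$, and that
$r_\beta w\notin A$ whenever $H_\beta$ meets the interior of $R_w$.

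Let $G(w)$ be the smallest face of $Q$ containing $wp-p$; compare the face map
studied in \cite{Yu}. Let $K(w)$ be the outer normal cone of $Q$ at $G(w)$. It
is also the recession cone of $R_w$. Put $M(\xi)=\max_{y\in Q}\ip\xi y$. By
Theorem \ref{thm:KR}, the affine function $y\mapsto\ip{\xi}{wy-y}$ is at most
$M(\xi)$ on the open set $\al$. Hence
\begin{equation}\label{eq:K}
\xi\in K(w)\iff\ip{\xi}{wy-y}=M(\xi)\text{ for all }y\in V.
\end{equation}
It follows that $\bar w$ fixes $K(w)$ pointwise, and that
$K(g^{-1}wg)=\bar g^{-1}K(w)$ whenever $g\in W$ and $g^{-1}wg\in A$. Since $Q$ is
invariant under the reflection in each $\alpha\in\Phi$, we also have
\begin{equation}\label{eq:sign}
y\in Q,\quad \ip\xi y=M(\xi),\quad \ip\alpha\xi>0
\quad\Longrightarrow\quad\ip\alpha y\geq0.
\end{equation}
In particular, a root of $\Phi$ which takes both signs on $K(w)$ vanishes on
$G(w)$.

Call an affine root $\beta$ \emph{tangent} for $w$ if $\bar\beta$ is parallel to
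$G(w)$, or equivalently orthogonal to $K(w)$.

\begin{lemma}\label{lem:tangent}
Let $w\in A$.
\begin{enumerate}
\item The label of a move $w\to h$ is tangent for $w$, and $K(w)\subseteq K(h)$.
\item A positive root $\beta$ which is not tangent for $w$ lies in $N(w)$ if and
only if $\bar\beta$ takes a negative value on $K(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h=r_\beta w$ and $\xi\in K(w)$. By \eqref{eq:K},
\[
\ip{\xi}{hy-y}=M(\xi)-\beta(wy)\ip{\xi}{\bar\beta^\vee}.
\]
Apply Theorem \ref{thm:KR} to $h\in\Adm(\mu)$ and to $h^{-1}\in\Adm(-\mu)$. It
shows that the left side is at most $M(\xi)$ for $y=p$ and for $y=h^{-1}p$. At
these two points $\beta(wy)$ equals $\beta(wp)>0$ and $\beta(r_\beta p)<0$. So
$\ip{\xi}{\bar\beta^\vee}=0$, and then $\xi\in K(h)$.

(2) One direction holds because $K(w)$ is the recession cone of $R_w$. For the
other, suppose that $\beta\in N(w)$, while $\bar\beta$ is nonnegative and not
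identically zero on $K(w)$. By \eqref{eq:sign}, $\beta(wp)\geq\beta(p)>0$. So
some idle word $gs$ for $w$ crosses $H_\beta$ at its last step. Put
$w'=g^{-1}wg$, so that $w's\notin A$, and let $\alpha$ be the positive affine
root with $s=r_\alpha$. We have $\beta=\alpha\circ(wg)^{-1}$ and
$K(w')=\bar g^{-1}\bar w^{-1}K(w)$. Thus $\bar\alpha$ is nonnegative on $K(w')$,
and positive at some $\eta\in K(w')$.

Let $z$ lie on the facet of $\al$ in $H_\alpha$. By Theorem \ref{thm:KR},
\eqref{eq:K} and \eqref{eq:sign}, $\alpha(w'z)=\ip{\bar\alpha}{w'z-z}\geq0$. On
the other hand $sw's\prec w's$ by Lemma \ref{lem:conj}, so
$\alpha(w'z)=\alpha(w'sz)\leq0$. Hence $w'$ preserves $H_\alpha$. The root
$\alpha\circ w'^{-1}$ is positive because $w's\succ w'$, so it equals $\alpha$.
Therefore $\ip{\bar\alpha}{w'y-y}=0$ for all $y$, and \eqref{eq:K} gives
$\bar s\eta\in K(w')$. But $\ip{\bar\alpha}{\bar s\eta}<0$, a contradiction.
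\end{proof}

Recall that each edge of $Q$ joins a vertex to its image under a reflection of
$W_0$. So the roots of $\Phi$ parallel to $G(w)$ form a root system spanning the
directions of $G(w)$, and the hyperplanes of the tangent roots form its affine
arrangement. We call the regions of this arrangement \emph{$w$-chambers}. Each
is a product of $\spn K(w)$ with one simplex for each irreducible component.
Two walls of a $w$-chamber either meet in a ridge of it, or are parallel and
bound a one-dimensional factor.

\begin{lemma}\label{lem:top}
Let $\widehat R=R_w+\spn K(w)$. There is a $w$-chamber $C(w)\subseteq\widehat R$
with the following properties.
\begin{enumerate}
\item A positive tangent root lies in $N(w)$ exactly when it is negative on
$C(w)$.
\item If $\beta$ labels a move out of $w$, then $H_\beta$ is a wall of $C(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating far enough along a vector in the relative interior of $K(w)$ makes
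every non-tangent facet inequality of $R_w$ strict, and leaves the tangent ones
unchanged. So $\widehat R$ is cut out by the tangent facet inequalities of
$R_w$, and it agrees locally with $R_w$ after such a translation. It is bounded
modulo $\spn K(w)$, and hence is a union of finitely many closed $w$-chambers.

Call a wall $H_\beta$ of a $w$-chamber, with $\beta$ positive, an \emph{upper
wall} if $\beta>0$ on the chamber. Among the chambers in $\widehat R$, draw an
arrow from each one to its neighbors across upper walls. There are no directed
cycles. By following idle galleries, every chamber in $\widehat R$ can be
reached along arrows from the one containing $w\al$.

Let $C\subseteq\widehat R$ have distinct upper walls $H_\beta$ and $H_\gamma$,
with an arrow across $H_\gamma$. Then $r_\gamma w\notin A$. The region
$\{\beta>0,\gamma>0\}$ is a fundamental domain for the dihedral group
$D=\langle r_\beta,r_\gamma\rangle$, and it contains both $\al$ and $w\al$. So
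$d\mapsto dw$ preserves Bruhat order. Every reflection of $D$ other than
$r_\beta$ lies weakly above $r_\gamma$ in $D$, and hence takes $w$ out of $A$.
Thus no hyperplane of $D$, except possibly $H_\beta$, supports a facet of
$\widehat R$. If $H_\beta$ and $H_\gamma$ were parallel, $\widehat R$ would be
unbounded in the direction $\bar\beta$, which is impossible. So they meet in a
ridge of $C$.

If there is also an arrow across $H_\beta$, then all chambers around this ridge
lie in $\widehat R$, and both arrows extend to paths ending at the chamber
opposite to $C$. By Newman's diamond lemma, there is therefore a unique chamber
$C(w)$ with no outgoing arrow, and it can be reached from every other chamber.
This proves (1).

For (2), note that $H_\beta$ is an upper wall of some chamber
$C\subseteq\widehat R$. Choose $C$ so that no other such chamber can be reached
from it. If $C\neq C(w)$, it has an arrow across some $H_\gamma\neq H_\beta$.
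All chambers around the corresponding ridge on which $\beta>0$ lie in
$\widehat R$. The last of them again has $H_\beta$ as an upper wall, contrary to
the choice of $C$.
\end{proof}

\begin{lemma}\label{lem:N}
Let $w,h\in A$.
\begin{enumerate}
\item If $w\leq h$, then $N(w)\subseteq N(h)$.
\item If $\beta_1,\beta_2\in N(h)$ and $\beta=c_1\beta_1+c_2\beta_2$ is an
affine root, with $c_1,c_2>0$, then $\beta\in N(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $w\to h$ is a move, with label $\gamma$. Let
$\beta\in N(w)$. If $\beta$ is not tangent for $w$, then $\bar\beta$ takes a
negative value on $K(w)\subseteq K(h)$, so $\beta\in N(h)$. If $\beta$ is
tangent, it is negative on $C(w)$. As $\beta\neq\gamma$, it is negative at some
point of the facet of $C(w)$ on $H_\gamma$. Translating along $K(w)$, we may
take this point in $R_w\cap H_\gamma\subseteq R_h$.

(2) If both roots are tangent for $h$, then $\beta$ is tangent and negative on
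$C(h)$. Next suppose that one of $\bar\beta_1,\bar\beta_2$ is nonpositive on
$K(h)$ and the other takes a negative value there. Then $\bar\beta$ takes a
negative value on $K(h)$, and we are done. By Lemma \ref{lem:tangent}(2), the
only remaining case is that both take both signs on $K(h)$. Then both vanish on
$G(h)$, and so does $\bar\beta$. Hence $\bar\beta$ lies in $\spn K(h)$, and is
not identically zero on $K(h)$. Its reflection fixes $G(h)$ pointwise, and so
preserves $K(h)$. Therefore $\bar\beta$ takes a negative value on $K(h)$.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $w\to a$ and $w\to b$ be distinct moves, with labels $\beta$ and $\gamma$.
\begin{enumerate}
\item If $H_\beta$ and $H_\gamma$ are parallel, then no $h\in A$ with $h\geq w$
has both $\beta$ and $\gamma$ in $N(h)$.
\item Otherwise the two moves lie on a two-dimensional face of $\CBr(\mu)$
avoiding $\infty$, all of whose edge labels are nonnegative combinations of
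$\beta$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hyperplanes are walls of $C(w)$.

(1) They bound a one-dimensional factor. So $\beta+\gamma=1$, and
$\alpha=\bar\beta$ is orthogonal to all roots parallel to $G(w)$ other than
$\pm\alpha$. Suppose that $h$ exists. By Lemma \ref{lem:N}(2), $N(h)$ contains
$\beta+j$ and $\gamma+j$ for all $j\geq0$. Thus $\alpha$ is unbounded above and
below on $R_h$. It therefore takes both signs on $K(h)$, and vanishes on $G(h)$.
By Lemma \ref{lem:tangent}(1), $G(h)$ is a face of $G(w)$. Let $\lambda$ be one
of its vertices. Each edge of $G(w)$ at $\lambda$ is parallel to a root which
does not vanish at $\lambda$, and which is therefore orthogonal to $\alpha$.
These edges span the directions of $G(w)$, which include $\alpha$. This is a
contradiction.

(2) The two walls meet in a ridge of $C(w)$. Choose a generic point $q$ of this
ridge, so far out along $K(w)$ that $R_w$ and $\widehat R$ agree near $q$. Every
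hyperplane of $W$ through $q$ contains the ridge, and so belongs to a tangent
root. Hence, near $q$, the chamber $C(w)$ agrees with an alcove $x\al$ which has
$\rho(x)=w$ and has walls $H_\beta$ and $H_\gamma$.

The owners of the alcoves around $q$ are the vertices of a Delaunay cell. They
lie in one orbit of $\langle r_\beta,r_\gamma\rangle$ and include $w$, $a$ and
$b$, so this cell is a polygon. Apply Proposition \ref{prop:owner} to the two
ascending galleries around $q$ from $x\al$ to the opposite alcove. We obtain two
ascending paths in the polygon which start with different edges and have a
common end. They are its two sides. Their labels are positive roots vanishing
at $q$, and these are nonnegative combinations of $\beta$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We first prove the following, by induction on $\ell(h)-\ell(w)$.
\begin{equation}\label{eq:forced}
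\text{If $w\leq h$, and a move $w\to a$ has label $\beta\in N(h)$, then $a\leq h$.}
\end{equation}
Since $\beta\notin N(w)$, we have $w\neq h$. Choose a move $w\to b$ with
$b\leq h$. Its label $\gamma$ lies in $N(b)\subseteq N(h)$. Suppose $b\neq a$.
Then Lemma \ref{lem:polygon} provides a polygon containing both moves, and its
labels lie in $N(h)$ by Lemma \ref{lem:N}(2). Let $c$ be its highest vertex.
Applying the induction hypothesis along the side from $b$ to $c$ gives
$c\leq h$. Since $a\leq c$, this proves \eqref{eq:forced}.

By Theorem \ref{thm:adm}, the oriented graph of $\CBr(\mu)$ is the Hasse diagram
of a graded poset, with minimum $\tau$ and maximum $\infty$. A finite bounded
poset is a lattice as soon as any two elements covering a common element have a
join \cite[Lemma 2.1]{BEZ}. So let $a\neq b$ cover $w$. Both come from bridge
moves, with labels $\beta$ and $\gamma$ say. Every common upper bound $h\in A$
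has $\beta,\gamma\in N(h)$. In case (1) of Lemma \ref{lem:polygon} there is no
such $h$, and $a\vee b=\infty$. In case (2), repeated use of \eqref{eq:forced}
shows that the highest vertex $c$ of the polygon lies below every such $h$. So
$a\vee b=c$.
\end{proof}

\section{The two-dimensional faces of cyclic bridge polytopes}

We return to the Grassmannian. By Theorem \ref{thm:main}(3), the
two-dimensional faces of $\CBr_{k,n}$ which avoid $\infty$ are rotations of
faces of the $\Br_J$. Williams \cite[Section 5]{Wil} matched those faces with
local moves on plabic graphs.

By Lemma \ref{lem:lift}, the remaining two-dimensional faces lie over the edges
of $\Delta$. In the interior of such an edge there is exactly one point $x(f)$.
This $f$ has two unfrozen residues, say $i<j<i+n$, with $f(i)=j$ and $f(j)=i+n$.
The face is a quadrilateral from $f$ to $\infty$, and its two sides correspond
to the two choices $(i,j)$ and $(j,i+n)$ for the last bridge.

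A \emph{flip} replaces one side of a two-dimensional face by the other in an
ascending path. The following is proved by the usual induction; compare
\cite{GH} and \cite[Section 3]{Fra}.

\begin{corollary}
Any two BCFW bridge decompositions of $f\in\B(k,n)$ are connected by flips. If
they end at the same $t_J$, then flips across faces avoiding $\infty$ suffice.
\end{corollary}

\begin{proof}
We use downward induction on $\ell(f)$, and may assume that the decompositions
begin with different moves $f\to a$ and $f\to b$. The labels of these moves have
parallel hyperplanes only when the two bridges involve the same two residues,
which is the case of the quadrilateral above. So by the proof of Theorem
\ref{thm:lattice}, the two moves always lie on a two-dimensional face with
highest vertex $a\vee b$. Continue both of its sides by the same ascending path.
If both decompositions end at $t_J$, then $a\vee b\leq t_J$, and we choose this
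path through $t_J$. The two new decompositions differ by one flip, and by
induction each is connected to one of the given ones.
\end{proof}

There is a second kind of bridge, in which the colors of the two endpoints are
exchanged. It acts on values rather than positions: if $u<v$ are consecutive
unfrozen integers with $f^{-1}(u)<f^{-1}(v)$, then $f$ is replaced by
$(u\,v)\cdot f$. The involution sending $f$ to $i\mapsto-f^{-1}(-i)$ exchanges
the two kinds. So Theorem \ref{thm:main} has a counterpart for the second kind
alone, and removals of either kind are Bruhat covers. It is natural to ask for
one polytope which records both kinds. Its two-dimensional faces rule this out.

\begin{proposition}
Let $2\leq k\leq n-2$. There is no polytope, equipped with a linear height
function nonconstant on edges, such that
\begin{itemize}
\item its vertex set contains $\B(k,n)$, and
\item the lower neighbors of each $g\in\B(k,n)$ are exactly the elements from
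which $g$ arises by removing a bridge of either kind.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f_0(i)=i+k$ and $s_i=(i\ \,i+1)$. Put $f_1=f_0s_1$ and $f_2=f_0s_2$. By the
assumption on $k$, neither has a frozen position. The elements
\[
g=f_1s_2=s_{k+1}f_2,\qquad g'=f_2s_1=s_{k+2}f_1
\]
are distinct, and each arises from both $f_1$ and $f_2$ by removing a bridge.
In Bruhat order they cover nothing else, while $f_1$ and $f_2$ cover only the
minimum $f_0$.

Suppose the polytope exists. The descending edges at $g$ correspond to the
vertices of the vertex figure lying in an open half-space, and such vertices
induce a connected subgraph. So the two descending edges at $g$ span a
two-dimensional face. Following its sides downward, we see that its vertices
are $g,f_1,f_0,f_2$. In the same way $g',f_1,f_0,f_2$ are the vertices of a
two-dimensional face. But two distinct two-dimensional faces of a polytope
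cannot share three vertices.
\end{proof}

\end{document}
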